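\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmgraded}{Theorem~\ref{thm:graded}}
\newtheorem*{thmgeneral}{Theorem~\ref{thm:general}}
\newtheorem*{thmflat}{Theorem~\ref{thm:flat}}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Generalized Alexander polynomials of convex polytopes}
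\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Setiabrata and Gao--Yuan proved that the generalized Alexander polynomial of a flat vector arrangement has log-concave coefficients. These coefficients are the B-spline coefficients of the function recording the volumes of parallel slices of a zonotope. We extend log-concavity from these zonotopes to all convex polytopes, sliced in any direction, and we prove an exact converse. In every dimension, and for any prescribed heights of the vertices, the slice volume functions of polytopes are characterized by positivity and one explicit quadratic inequality per coefficient. For integer heights and no horizontal edges, the inequalities are those which Gao--Yuan found to be necessary for zonotopes. We also prove a further sharp inequality which is special to flat arrangements.
\end{abstract}

\maketitle

\section{Introduction}

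Fix an integer $n\geq2$ and a nonzero linear functional $h\colon\RR^n\to\RR$, called the \emph{height}. A \emph{flat arrangement} is a spanning list $\mathcal A=\{a_1,\dots,a_N\}$ of vectors of height one. Its \emph{generalized Alexander polynomial}, due to Li--Postnikov \cite{lp13}, counts bases by volume and external semi-activity:
\[
f_{\mathcal A}(t)=\sum_{B}\Vol(\Pi_B)\,t^{\ext_\rho(B)}=c_0+c_1t+\dots+c_dt^d,\qquad d=N-n.
\]
Setiabrata \cite[Theorem 1.4]{set26} and Gao--Yuan \cite[Theorem 1.1]{gy26} independently proved that $c_0,\dots,c_d$ is log-concave. Gao--Yuan obtained the stronger inequalities
\begin{equation}
\label{eqn:quadratic}
(n-1)\left(c_k^2-c_{k-1}c_{k+1}\right)\geq(c_k-c_{k-1})(c_{k+1}-c_k),\qquad 0\leq k\leq d,
\end{equation}
where $c_{-1}=c_{d+1}=0$. Inequalities of the same form had been proved for $h$-vectors of matroids by Berget--Spink--Tseng \cite[Theorem 11.1]{bst23}.

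We show that the arrangement can be dispensed with. Log-concavity and~\eqref{eqn:quadratic} come from a system of inequalities satisfied by the slices of every convex polytope. Moreover this system is complete: each of its positive solutions comes from a polytope.

\subsection*{Graded polytopes}
Call an $n$-dimensional polytope $P\subset\RR^n$ \emph{graded} if its vertices have integer heights, the least of which is $0$, and $h$ is nonconstant on every edge. Define $f_P$ by
\begin{equation}
\label{eqn:fP}
\int_Pe^{zh(p)}\,dp=\left(\frac{e^z-1}{z}\right)^nf_P(e^z).
\end{equation}
The zonotope $Z_{\mathcal A}=\sum_i[0,a_i]$ of a flat arrangement is graded, and $f_{Z_{\mathcal A}}=f_{\mathcal A}$ (Lemma~\ref{lem:zonotope}).

\begin{thm}
\label{thm:graded}
If $P\subset\RR^n$ is graded and $h(P)=[0,N]$, then $f_P(t)$ is a polynomial of degree $N-n$. A real polynomial $c_0+\dots+c_dt^d$ of degree $d$ equals $f_P(t)$ for some graded polytope $P\subset\RR^n$ if and only if its coefficients are positive and satisfy~\eqref{eqn:quadratic}.
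\end{thm}

\begin{cor}
\label{cor:any-dimension}
The polynomials $f_P(t)$, over graded polytopes of all dimensions, are exactly those whose coefficients are positive and log-concave, with $c_k^2=c_{k-1}c_{k+1}$ only when $c_{k-1}=c_k=c_{k+1}$.
\end{cor}

As a sample application beyond zonotopes, the major index has a log-concave distribution on permutations with a given number of descents (Corollary~\ref{cor:maj}).

\subsection*{Arbitrary polytopes}
Our main theorem places no hypothesis on the polytope. After a volume-preserving change of coordinates, $h$ is the last coordinate of $\RR^n$. Put $m=n-1$. For an $n$-dimensional polytope $P$, define its \emph{slices} and its \emph{section function} by
\[
P_x=\{q\in\RR^m\colon(q,x)\in P\},\qquad s_P(x)=\Vol_m(P_x).
\]
We identify functions of $x$ that agree almost everywhere.

A \emph{knot sequence} is a real sequence $\tau=(\tau_0\leq\dots\leq\tau_N)$ with $\tau_0<\tau_N$, such that no value occurs more than $m$ times among $\tau_1,\dots,\tau_{N-1}$. Let $\mu(x)$ be the number of occurrences of $x$ in $\tau$. A face of $P$ is \emph{horizontal} if $h$ is constant on it. We say that $P$ has \emph{type $\tau$} if
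\begin{itemize}
\item every horizontal face at height $x$ has dimension less than $\mu(x)$, and
\item $h(P)=[\tau_0,\tau_N]$, and $\dim P_x=\mu(x)-1$ for $x\in\{\tau_0,\tau_N\}$.
\end{itemize}
In particular, the heights of the vertices occur in $\tau$. Every $n$-dimensional polytope has a type: list each vertex height $j+1$ times, where $j$ is the largest dimension of a horizontal face at that height. The graded polytopes are those of type $(0,1,\dots,N)$ for some $N$.

Put $d=N-n$; we will see that $d\geq0$ whenever a polytope of type $\tau$ exists. For $0\leq k\leq d$, let $\beta_k$ be the B-spline of degree $m$ with knots $\tau_k,\dots,\tau_{k+n}$. Given numbers $c_0,\dots,c_d$, define affine functions $\ell_0,\dots,\ell_{d+1}$ of one variable by
\begin{equation}
\label{eqn:ell}
\begin{gathered}
\ell_0(x)=x-\tau_0,\qquad \ell_{d+1}(x)=\tau_N-x,\\
\ell_k(\tau_k)=c_{k-1},\quad\ell_k(\tau_{k+m})=c_k\qquad(1\leq k\leq d).
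\end{gathered}
\end{equation}
The Wronskian $W(f,g)=f'g-fg'$ of two affine functions is a constant.

\begin{thm}
\label{thm:general}
Let $\tau$ be a knot sequence with $d=N-n\geq0$. The section functions of polytopes of type $\tau$ in $\RR^n$ are exactly the functions $\sum_{k=0}^dc_k\beta_k$ with $c_0,\dots,c_d>0$ and
\begin{equation}
\label{eqn:wronskian}
W(\ell_k,\ell_{k+1})\geq0,\qquad0\leq k\leq d.
\end{equation}
\end{thm}

This gives log-concavity for every polytope, once $c_k$ is placed at the average $\xi_k=(\tau_{k+1}+\dots+\tau_{k+m})/m$ of the inner knots of $\beta_k$.

\begin{cor}
\label{cor:log-concave}
If $P$ has type $\tau$ and $s_P=\sum_kc_k\beta_k$, then the points $(\xi_k,\log c_k)$ lie on the graph of a concave function.
\end{cor}

Two cases of Theorem~\ref{thm:general} were known. If $\tau$ consists of $n$ zeros and $n$ ones, then~\eqref{eqn:wronskian} says that $c$ is log-concave. The theorem is then the Alexandrov--Fenchel inequality together with Shephard's realization of positive log-concave sequences as mixed volumes of two bodies \cite[Theorem 4]{she60}. For distinct knots, the realization problem was studied by Shapiro \cite[\S4]{sha26}. He solved it for $n=2$, and gave a necessary condition and a sufficient family in higher dimensions.

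\subsection*{Connection with links and with flat arrangements}
K\'alm\'an--M\'esz\'aros--Postnikov \cite{kmp25} showed that the Alexander polynomial $\Delta_L(-t)$ of a special alternating link is, up to a unit, of the form $f_{\mathcal A}(t)$. Log-concavity for these links is due to Hafner--M\'esz\'aros--Vidinas \cite{hmv24}. The figure-eight knot is alternating but not special, and its polynomial is $1+3t+t^2$. This is $f_P(t)$ for a tetrahedron (Example~\ref{ex:eight}). The next inequality shows that it is not $f_{\mathcal A}(t)$ in any dimension. In particular, this inequality does not follow from~\eqref{eqn:quadratic} and palindromicity.

\begin{thm}
\label{thm:flat}
If $\mathcal A$ is a flat arrangement and $f_{\mathcal A}(t)=\sum_{k=0}^dc_kt^k$, then
\[
\sum_{k=0}^d(2k-d)^2c_k\geq d\sum_{k=0}^dc_k.
\]
Equality is attained whenever $d\leq n$.
\end{thm}

We do not determine exactly which polynomials come from flat arrangements. Nor do we settle the conjectures of Fox and Stoimenow for general alternating links; see \cite{cfhkt26} for their status.

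\subsection*{Ideas of the proof}
Gao--Yuan \cite[Theorem 1.3]{gy26} wrote the coefficients of $f_{\mathcal A}(t)$ as mixed volumes of consecutive slices of $Z_{\mathcal A}$, and then applied the Alexandrov--Fenchel inequality. A similar use of consecutive hypersimplex classes appears in \cite{bst23}. Our proof of necessity follows this plan. Their computation uses that the slices are projections of hypersimplices. We replace it by Lemma~\ref{lem:affine}, which says that mixed volumes of slices of any polytope are affine in each height over long intervals. The lemma extends Klyachko's relation among hypersimplex classes \cite{kly85}. It lets the mixed volume play the role of the polar form of a spline, in the sense of \cite{ram89}.

For sufficiency, we glue $d+1$ simplices into a chain, with the $k$-th having section function $c_k\beta_k$. We choose the gluing so that the inequalities~\eqref{eqn:wronskian} force the chain to be convex.

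\subsection*{Roadmap of the paper}
Section~\ref{sec:background} collects the facts we quote. Sections~\ref{sec:slices} and~\ref{sec:chain} prove the two directions of Theorem~\ref{thm:general}, and Corollary~\ref{cor:log-concave} follows. Section~\ref{sec:graded} contains Theorem~\ref{thm:graded} and its consequences. Theorem~\ref{thm:flat} is proved in Section~\ref{sec:flat}.

\section{Background}
\label{sec:background}

\subsection*{Semi-activity and zonotopes}
Let $\mathcal A$ be a flat arrangement. A \emph{basis} is a set $B\subseteq[N]$ indexing a basis of $\RR^n$, and $\Pi_B=\sum_{i\in B}[0,a_i]$. For $j\notin B$, let $\lambda^{B,j}\in\RR^N$ be the linear dependence among the $a_i$ that is supported in $B\cup\{j\}$ and has $j$-th coordinate $1$. Fix $\rho\in\RR^N$ orthogonal to none of these vectors, and set
\[
\Ext_\rho(B)=\{j\notin B\colon\langle\rho,\lambda^{B,j}\rangle>0\},\qquad\ext_\rho(B)=|\Ext_\rho(B)|.
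\]

\begin{thm}[{\cite{lp13}; see \cite[Theorem 3.1]{set26}}]
\label{thm:tiling}
The parallelepipeds $\Pi_B+\sum_{j\in\Ext_\rho(B)}a_j$, one for each basis $B$, tile $Z_{\mathcal A}$.
\end{thm}

\begin{lem}
\label{lem:zonotope}
The zonotope $Z_{\mathcal A}$ is graded, and $f_{Z_{\mathcal A}}(t)=f_{\mathcal A}(t)$.
\end{lem}
\begin{proof}
Each vertex of $Z_{\mathcal A}$ is a sum of some of the $a_i$, the lowest vertex is $0$, and each edge is parallel to some $a_i$. The integral of $e^{zh}$ over the tile indexed by $B$ is $\Vol(\Pi_B)\,e^{z\,\ext_\rho(B)}\big(\int_0^1e^{zx}\,dx\big)^n$.
\end{proof}

The link between semi-activity and slice volumes of $Z_{\mathcal A}$ appears in \cite{gpw22,gy26}.

\subsection*{Mixed volumes}
Let $V(K_1,\dots,K_m)$ denote the mixed volume of nonempty polytopes in $\RR^m$. It is symmetric and nonnegative, and $V(K,\dots,K)=\Vol_m(K)$. For a unit vector $u$, let $H_K(u)$ be the maximum of $\langle u,\cdot\rangle$ on $K$, and let $K^u$ be the face where it is attained.

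\begin{thm}[{\cite[\S5.1 and Theorem 7.3.1]{sch14}}]
\label{thm:mixed}
Let $K_1,\dots,K_m\subset\RR^m$ be nonempty polytopes.
\begin{enumerate}
\item[(a)] We have $V(K_1,\dots,K_m)=\frac1m\sum_uH_{K_1}(u)\,V(K_2^u,\dots,K_m^u)$. Here $u$ runs over unit vectors, and the mixed volumes on the right are taken in $u^\perp$. Only finitely many of them are nonzero, and for $m=1$ they equal $1$.
\item[(b)] We have $V(K_1,\dots,K_m)>0$ if and only if $\dim\sum_{i\in I}K_i\geq|I|$ for all nonempty $I\subseteq[m]$.
\item[(c)] (Alexandrov--Fenchel.) If $m\geq2$ and $\mathcal K=(K_3,\dots,K_m)$, then
\[
V(K_1,K_2,\mathcal K)^2\geq V(K_1,K_1,\mathcal K)\,V(K_2,K_2,\mathcal K).
\]
\end{enumerate}
\end{thm}

By (b), a mixed volume vanishes if some polytope $K$ occurs in it more than $\dim K$ times.

\subsection*{B-splines}
Our reference is \cite{db01}. The definition of a knot sequence gives
\[
\tau_k<\tau_{k+m}\quad(1\leq k\leq d),\qquad\delta_k:=\tau_{k+n}-\tau_k>0\quad(0\leq k\leq d).
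\]
Set $\tau_i=\tau_0$ for $i<0$ and $\tau_i=\tau_N$ for $i>N$. The multiplicity $\mu$ always refers to the original sequence. For $k\in\ZZ$, let $\beta_{k,0}$ be the indicator function of $[\tau_k,\tau_{k+1})$, and define
\begin{equation}
\label{eqn:deboor}
\beta_{k,r}=\omega_{k,r}\,\beta_{k,r-1}+(1-\omega_{k+1,r})\,\beta_{k+1,r-1},\qquad\omega_{k,r}(x)=\frac{x-\tau_k}{\tau_{k+r}-\tau_k},
\end{equation}
with $\omega_{k,r}=0$ if the denominator vanishes. The function $\beta_{k,r}$ is zero outside $[\tau_k,\tau_{k+r+1})$. The \emph{B-splines} are the functions $\beta_k=\beta_{k,m}$, and $\beta_0,\dots,\beta_d$ are linearly independent.

If $\tau=(0,1,\dots,N)$ and $0\leq k\leq d$, then $\beta_k$ is the $n$-fold convolution of the indicator function of $[0,1]$, translated by $k$. Hence
\begin{equation}
\label{eqn:laplace}
\int\beta_k(x)e^{zx}\,dx=e^{kz}\left(\frac{e^z-1}z\right)^n.
\end{equation}

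\begin{thm}[{Curry--Schoenberg \cite{cs66}}]
\label{thm:cs}
Let $0\leq k\leq d$. An $n$-simplex $\sigma$ whose vertices have heights $\tau_k,\dots,\tau_{k+n}$ has section function $\frac{n\Vol(\sigma)}{\delta_k}\beta_k$.
\end{thm}

\subsection*{Wronskians}
The form $W$ is bilinear and alternating. For affine functions $f,g$ and real numbers $a,b$, we have
\begin{equation}
\label{eqn:W}
f(b)g(a)-f(a)g(b)=(b-a)\,W(f,g),\qquad W(x-a,g)=g(a).
\end{equation}

\section{Mixed volumes of slices}
\label{sec:slices}

This section proves that the conditions of Theorem~\ref{thm:general} are necessary. Fix a polytope $P$ of type $\tau$, and define a symmetric nonnegative function on $[\tau_0,\tau_N]^m$ by
\[
\Phi(x_1,\dots,x_m)=V(P_{x_1},\dots,P_{x_m}).
\]

\begin{lem}
\label{lem:affine}
Fix $x_2,\dots,x_m\in[\tau_0,\tau_N]$. The function $x\mapsto\Phi(x,x_2,\dots,x_m)$ is concave on $[\tau_0,\tau_N]$. It is affine on a subinterval $[a,b]$ provided that every $y\in(a,b)$ occurs at least $\mu(y)$ times among $x_2,\dots,x_m$.
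\end{lem}
\begin{proof}
By Theorem~\ref{thm:mixed}(a),
\[
\Phi(x,x_2,\dots,x_m)=\frac1m\sum_uw_u\,H_{P_x}(u),\qquad w_u=V(P_{x_2}^u,\dots,P_{x_m}^u)\geq0,
\]
and the weights $w_u$ do not depend on $x$. The graph of $x\mapsto H_{P_x}(u)$ is the upper boundary of the image of $P$ under $(q,x)\mapsto(x,\langle u,q\rangle)$. This image is a polygon, so $x\mapsto H_{P_x}(u)$ is concave and piecewise linear. The first claim follows.

Suppose that $x\mapsto H_{P_x}(u)$ changes slope at some $y\in(a,b)$. Then $(y,H_{P_y}(u))$ is a vertex of the polygon. Its preimage $P_y^u\times\{y\}$ is therefore a horizontal face of $P$, so $\dim P_y^u<\mu(y)$. By hypothesis, $P_y^u$ occurs at least $\mu(y)$ times in the mixed volume $w_u$. Hence $w_u=0$. Thus every term with nonzero weight is affine on $[a,b]$.
\end{proof}

\begin{prop}
\label{prop:expansion}
We have $d\geq0$ and $s_P=\sum_{k=0}^dc_k\beta_k$, where
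\[
c_k=\Phi(\tau_{k+1},\dots,\tau_{k+m}).
\]
\end{prop}
\begin{proof}
We run de Boor's algorithm. Fix $x\in[\tau_0,\tau_N)$. For $k\in\ZZ$ and $0\leq r\leq m$, put
\[
\Phi_{k,r}=\Phi(x,\dots,x,\tau_{k+1},\dots,\tau_{k+r}),
\]
with $m-r$ copies of $x$. We claim that $s_P(x)=\sum_k\Phi_{k,r}\,\beta_{k,r}(x)$ for each $r$. This is clear for $r=0$.

Let $r\geq1$, and suppose $\beta_{k,r-1}(x)\neq0$, so that $\tau_k\leq x<\tau_{k+r}$. Every $y\in(\tau_k,\tau_{k+r})$ occurs $\mu(y)$ times among $\tau_{k+1},\dots,\tau_{k+r-1}$. Applying Lemma~\ref{lem:affine} to one copy of $x$ in $\Phi_{k,r-1}$ gives
\[
\Phi_{k,r-1}=(1-\omega_{k,r}(x))\,\Phi_{k-1,r}+\omega_{k,r}(x)\,\Phi_{k,r}.
\]
Multiply by $\beta_{k,r-1}(x)$, sum over $k$, and use~\eqref{eqn:deboor}. This proves the claim by induction.

Now take $r=m$. If $k<0$ and $\beta_k\neq0$, then $\tau_{k+m+1}>\tau_0$, so the list $\tau_{k+1},\dots,\tau_{k+m}$ contains at least $\mu(\tau_0)$ copies of $\tau_0$. As $\dim P_{\tau_0}<\mu(\tau_0)$, we get $\Phi_{k,m}=0$. The terms with $k>d$ vanish for the same reason at $\tau_N$. This leaves the stated formula, and $d\geq0$ because $s_P\neq0$.
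\end{proof}

\begin{lem}
\label{lem:positive}
The coefficients $c_0,\dots,c_d$ are positive.
\end{lem}
\begin{proof}
We check the criterion of Theorem~\ref{thm:mixed}(b) for a nonempty sublist $I$ of $\tau_{k+1},\dots,\tau_{k+m}$. Call a knot \emph{interior} if it lies in $(\tau_0,\tau_N)$. Slices at such heights have dimension $m$, so we may assume that $I$ contains no interior knot. If $I$ consists of copies of $\tau_0$, then $|I|\leq\mu(\tau_0)-1=\dim P_{\tau_0}$, because $k+1\geq1$. Copies of $\tau_N$ are treated likewise.

Suppose finally that $I$ contains both end values. Let $j$ be the number of interior knots, counted with multiplicity. All of them occur in $\tau_{k+1},\dots,\tau_{k+m}$, so $|I|\leq m-j$. Fill $j$ arguments of $\Phi$ with the interior knots. By Lemma~\ref{lem:affine}, the resulting function on the cube $[\tau_0,\tau_N]^{m-j}$ is affine in each variable. It is positive in the interior of the cube, and hence at some corner. Theorem~\ref{thm:mixed}(b), applied at that corner, gives $\dim(P_{\tau_0}+P_{\tau_N})\geq m-j\geq|I|$.
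\end{proof}

\begin{prop}
\label{prop:necessary}
The coefficients $c_0,\dots,c_d$ satisfy~\eqref{eqn:wronskian}.
\end{prop}
\begin{proof}
If $d=0$, then $W(\ell_0,\ell_1)=\tau_N-\tau_0>0$. Assume $d\geq1$. For $1\leq k\leq d$, put
\[
\varphi_k(x)=\Phi(x,\tau_{k+1},\dots,\tau_{k+m-1}).
\]
By Lemma~\ref{lem:affine}, $\varphi_k$ is affine on $[\tau_k,\tau_{k+m}]$. Its values at the endpoints are $c_{k-1}$ and $c_k$, so $\varphi_k=\ell_k$ on this interval. Concavity gives $\ell_k\geq\varphi_k\geq0$ on all of $[\tau_0,\tau_N]$. In particular,
\[
W(\ell_0,\ell_1)=\ell_1(\tau_0)\geq0,\qquad W(\ell_d,\ell_{d+1})=\ell_d(\tau_N)\geq0.
\]

Let $1\leq k\leq d-1$, and put $a=\tau_{k+1}$ and $b=\tau_{k+m}$. Suppose first that $a<b$, so that $m\geq2$. With $\Omega=(\tau_{k+2},\dots,\tau_{k+m-1})$, we have
\[
\ell_k(a)=\Phi(a,a,\Omega),\qquad\ell_k(b)=\ell_{k+1}(a)=\Phi(a,b,\Omega),\qquad\ell_{k+1}(b)=\Phi(b,b,\Omega).
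\]
Then~\eqref{eqn:W} and Theorem~\ref{thm:mixed}(c) give
\[
(b-a)\,W(\ell_k,\ell_{k+1})=\Phi(a,b,\Omega)^2-\Phi(a,a,\Omega)\,\Phi(b,b,\Omega)\geq0.
\]

If $a=b$, then $\varphi_k=\varphi_{k+1}$. This concave function equals $\ell_k$ just to the left of $a$ and $\ell_{k+1}$ just to the right, and its value at $a$ is $c_k$. Hence $W(\ell_k,\ell_{k+1})=c_k(\ell_k'-\ell_{k+1}')\geq0$.
\end{proof}

\section{A convex chain of simplices}
\label{sec:chain}

We turn to sufficiency. Fix a knot sequence $\tau$ with $d\geq0$, and positive numbers $c_0,\dots,c_d$ satisfying~\eqref{eqn:wronskian}.

\begin{lem}
\label{lem:nonnegative}
Every $\ell_k$ is nonnegative on $[\tau_0,\tau_N]$.
\end{lem}
\begin{proof}
We may assume $d\geq1$. The first and last inequalities in~\eqref{eqn:wronskian} say that $\ell_1(\tau_0)\geq0$ and $\ell_d(\tau_N)\geq0$. Let $1\leq k\leq d-1$ and $a=\tau_{k+1}$. Then $\ell_{k+1}(a)=c_k>0$, and $\ell_k(a)>0$ because $a\in[\tau_k,\tau_{k+m}]$. By~\eqref{eqn:wronskian} and~\eqref{eqn:W},
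\[
\ell_k(a)\,\ell_{k+1}(\tau_0)\geq\ell_k(\tau_0)\,\ell_{k+1}(a),\qquad\ell_k(\tau_N)\,\ell_{k+1}(a)\geq\ell_k(a)\,\ell_{k+1}(\tau_N).
\]
Upward induction gives $\ell_k(\tau_0)\geq0$ for all $k$, and downward induction gives $\ell_k(\tau_N)\geq0$.
\end{proof}

Choose affinely independent points $p_0,\dots,p_n\in\RR^n$ with $h(p_i)=\tau_i$. This is possible because $\tau_0<\tau_n$. Rescale the first $m$ coordinates so that their convex hull has volume $c_0\delta_0/n$. For $k=1,\dots,d$ in turn, define $p_{k+n}$ by
\begin{equation}
\label{eqn:recursion}
\frac{\ell_k(\tau_k)\,p_{k+n}-\ell_k(\tau_{k+n})\,p_k}{\delta_k}=\frac{\ell_k(\tau_{k-1})\,p_{k+m}-\ell_k(\tau_{k+m})\,p_{k-1}}{\delta_{k-1}}.
\end{equation}
This determines $p_{k+n}$, since $\ell_k(\tau_k)=c_{k-1}>0$. The coefficients on each side sum to $-\ell_k'$, so~\eqref{eqn:recursion} is an affine dependence. If each $p_i$ is replaced by $\tau_i$, then both sides become $\ell_k(0)$. By induction, $h(p_i)=\tau_i$ for all $i$. Put
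\[
\sigma_k=\conv\{p_k,\dots,p_{k+n}\}\quad(0\leq k\leq d),\qquad P=\conv\{p_0,\dots,p_N\}.
\]

\begin{lem}
\label{lem:simplices}
Each $\sigma_k$ is an $n$-simplex of volume $c_k\delta_k/n$. For $k\geq1$, the simplices $\sigma_{k-1}$ and $\sigma_k$ lie on opposite sides of their common facet $\conv\{p_k,\dots,p_{k+m}\}$.
\end{lem}
\begin{proof}
Use induction on $k$. Equation~\eqref{eqn:recursion} expresses $p_{k+n}$ as an affine combination of the vertices of $\sigma_{k-1}$. The coefficient of $p_{k-1}$ is $-c_k\delta_k/(c_{k-1}\delta_{k-1})$. It is negative, and its absolute value is $\Vol(\sigma_k)/\Vol(\sigma_{k-1})$.
\end{proof}

The next lemma turns the local inequalities~\eqref{eqn:wronskian} into a global statement.

\begin{lem}
\label{lem:propagate}
Let $\psi\colon\RR^n\to\RR$ be an affine function which is nonnegative on $\sigma_k$.
\begin{enumerate}
\item[(a)] If $\psi(p_k)=0$, then $\psi(p_i)\geq0$ for all $i\geq k$.
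\item[(b)] If $\psi(p_{k+n})=0$, then $\psi(p_i)\geq0$ for all $i\leq k+n$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0\leq i\leq d$, let $g_i$ be the affine function of one variable with $g_i(\tau_i)=\psi(p_i)$ and $g_i(\tau_{i+n})=\psi(p_{i+n})$. Applying $\psi$ to~\eqref{eqn:recursion} and using~\eqref{eqn:W} gives
\begin{equation}
\label{eqn:transfer}
W(g_i,\ell_i)=W(g_{i-1},\ell_i),\qquad1\leq i\leq d.
\end{equation}
To prove (a), we show by induction on $i=k,\dots,d$ that
\begin{equation}
\label{eqn:cone}
g_i=\alpha_i\,\ell_i+\gamma_i\,(x-\tau_i)\qquad\text{for some }\alpha_i,\gamma_i\geq0.
\end{equation}
This suffices, because~\eqref{eqn:cone} and Lemma~\ref{lem:nonnegative} give $\psi(p_{i+n})=g_i(\tau_{i+n})\geq0$.

For $i=k$, take $\alpha_k=0$ and $\gamma_k=\psi(p_{k+n})/\delta_k$. Let $i>k$. Since $\ell_i(\tau_i)=c_{i-1}>0$, the functions $\ell_i$ and $x-\tau_i$ form a basis of the affine functions, so we can write $g_i$ as in~\eqref{eqn:cone} with real coefficients. Evaluating at $\tau_i$ gives $\alpha_ic_{i-1}=\psi(p_i)$. This is nonnegative by hypothesis if $i\leq k+n$, and by the inductive statement for $i-n$ otherwise. Next,~\eqref{eqn:W} and~\eqref{eqn:transfer} give
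\[
\gamma_ic_{i-1}=W(g_i,\ell_i)=W(g_{i-1},\ell_i)=\alpha_{i-1}W(\ell_{i-1},\ell_i)+\gamma_{i-1}\,\ell_i(\tau_{i-1}).
\]
The right side is nonnegative by induction,~\eqref{eqn:wronskian}, and Lemma~\ref{lem:nonnegative}. This proves (a).

For (b), replace $h$, $\tau_i$, $p_i$, $c_j$, $\ell_j(x)$ by $-h$, $-\tau_{N-i}$, $p_{N-i}$, $c_{d-j}$, $\ell_{d+1-j}(-x)$. This preserves~\eqref{eqn:ell},~\eqref{eqn:wronskian}, and~\eqref{eqn:recursion}, and it exchanges (a) with (b).
\end{proof}

\begin{prop}
\label{prop:sufficient}
The simplices $\sigma_0,\dots,\sigma_d$ have disjoint interiors and cover $P$. The polytope $P$ has type $\tau$, and $s_P=\sum_kc_k\beta_k$.
\end{prop}
\begin{proof}
For $k\leq j\leq k+n$, let $\psi_{k,j}\colon\RR^n\to\RR$ be the barycentric coordinate of $\sigma_k$ at the vertex $p_j$. By Lemma~\ref{lem:simplices}, $\psi_{k,k+n}$ is a negative multiple of $\psi_{k-1,k-1}$ for $k\geq1$.

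Lemma~\ref{lem:propagate}(b) shows that $\psi_{k-1,k-1}\geq0$ on $\sigma_0,\dots,\sigma_{k-1}$. The same function is negative on the interior of $\sigma_k$. Thus the interiors are disjoint.

If $k<j<k+n$, then $\psi_{k,j}$ vanishes at both $p_k$ and $p_{k+n}$. The two parts of Lemma~\ref{lem:propagate} then give $\psi_{k,j}\geq0$ on $P$. Similarly, part (a) gives $\psi_{0,n}\geq0$ on $P$, and part (b) gives $\psi_{d,d}\geq0$ on $P$. Given $p\in P$, we may therefore take the least $k$ with $\psi_{k,k}(p)\geq0$. Then $\psi_{k,k+n}(p)\geq0$, either because $k=0$ or because $\psi_{k-1,k-1}(p)<0$. All barycentric coordinates of $p$ in $\sigma_k$ are now nonnegative, so $p\in\sigma_k$.

It follows that $s_P=\sum_ks_{\sigma_k}$, and $s_{\sigma_k}=c_k\beta_k$ by Theorem~\ref{thm:cs} and Lemma~\ref{lem:simplices}.

A horizontal face of $P$ at height $x$ has at most $\mu(x)$ vertices, so its dimension is less than $\mu(x)$. The $\mu(\tau_0)$ points $p_i$ of height $\tau_0$ are vertices of $\sigma_0$, so $\dim P_{\tau_0}=\mu(\tau_0)-1$. The same argument with $\sigma_d$ applies at $\tau_N$. Hence $P$ has type $\tau$.
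\end{proof}

\begin{thmgeneral}
Let $\tau$ be a knot sequence with $d=N-n\geq0$. The section functions of polytopes of type $\tau$ in $\RR^n$ are exactly the functions $\sum_{k=0}^dc_k\beta_k$ with $c_0,\dots,c_d>0$ and $W(\ell_k,\ell_{k+1})\geq0$ for $0\leq k\leq d$.
\end{thmgeneral}
\begin{proof}
Necessity is Proposition~\ref{prop:expansion}, Lemma~\ref{lem:positive}, and Proposition~\ref{prop:necessary}. Sufficiency is Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log-concave}]
By Lemma~\ref{lem:nonnegative}, each $\ell_k$ is positive on $(\tau_0,\tau_N)$. On this interval $\ell_k'/\ell_k(x)$ is nonincreasing in $x$, and by~\eqref{eqn:wronskian} it is nonincreasing in $k$. Since $\xi_k-\xi_{k-1}=(\tau_{k+m}-\tau_k)/m$, the slopes
\[
\frac{\log c_k-\log c_{k-1}}{\xi_k-\xi_{k-1}}=m\int_0^1\frac{\ell_k'}{\ell_k\big((1-y)\tau_k+y\tau_{k+m}\big)}\,dy
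\]
are nonincreasing for $1\leq k\leq d$.
\end{proof}

\begin{rem}
The solutions can be listed explicitly. Put $L_\theta(x)=(1-\theta)(x-\tau_0)+\theta(\tau_N-x)$, so that $W(L_\theta,L_{\theta'})=(\theta'-\theta)(\tau_N-\tau_0)$. By Lemma~\ref{lem:nonnegative}, each $\ell_k$ is a positive multiple of some $L_{\theta_k}$ with $\theta_k\in[0,1]$. Thus the realizable sequences are the positive sequences of the form
\[
c_k=c_0\prod_{j=1}^k\frac{L_{\theta_j}(\tau_{j+m})}{L_{\theta_j}(\tau_j)},\qquad0\leq\theta_1\leq\dots\leq\theta_d\leq1.
\]
If $\tau_0<\tau_1$ and $\tau_{N-1}<\tau_N$, then all the factors are positive. In this case the section functions of type $\tau$, up to scaling, are parametrized by a closed $d$-simplex.
\end{rem}

\section{Graded polytopes and log-concavity}
\label{sec:graded}

We now specialize to $\tau=(0,1,\dots,N)$.

\begin{thmgraded}
If $P\subset\RR^n$ is graded and $h(P)=[0,N]$, then $f_P(t)$ is a polynomial of degree $N-n$. A real polynomial $c_0+\dots+c_dt^d$ of degree $d$ equals $f_P(t)$ for some graded polytope $P\subset\RR^n$ if and only if its coefficients are positive and satisfy~\eqref{eqn:quadratic}.
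\end{thmgraded}
\begin{proof}
The left side of~\eqref{eqn:fP} is $\int s_P(x)e^{zx}\,dx$. If $s_P=\sum_kc_k\beta_k$, then~\eqref{eqn:laplace} gives $f_P(t)=\sum_kc_kt^k$. By Theorem~\ref{thm:general}, it remains to compare~\eqref{eqn:wronskian} with~\eqref{eqn:quadratic} for positive $c_0,\dots,c_d$. Multiply $\ell_0$ by $c_0/m$ and $\ell_{d+1}$ by $c_d/m$, which does not affect~\eqref{eqn:wronskian}. Then
\[
\ell_k(x)=c_{k-1}+\frac{c_k-c_{k-1}}m\,(x-k)\qquad\text{for all }0\leq k\leq d+1.
\]
Evaluating the Wronskian at $x=k+1$ gives
\[
m^2\,W(\ell_k,\ell_{k+1})=m\left(c_k^2-c_{k-1}c_{k+1}\right)-(c_k-c_{k-1})(c_{k+1}-c_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any-dimension}]
Put $g=\sqrt{c_{k-1}c_{k+1}}$. Rearranging~\eqref{eqn:quadratic} as in \cite{gy26}, we obtain
\[
nc_k^2\geq c_k(c_{k-1}+c_{k+1})+(n-2)g^2\geq2c_kg+(n-2)g^2.
\]
Hence $c_k\geq g$, and $c_k=g$ forces $c_{k-1}=c_{k+1}=c_k$. Conversely,~\eqref{eqn:quadratic} holds for all $n$ at a constant triple, and for all large $n$ at a triple with $c_k^2>c_{k-1}c_{k+1}$.
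\end{proof}

\begin{example}
\label{ex:eight}
Take $n=3$ and $c=(1,3,1)$. Then $\ell_1(x)=x$ and $\ell_2(x)=5-x$, and~\eqref{eqn:recursion} reads $4p_1=3p_0+p_4$ and $4p_4=p_1+3p_5$. So $P$ is a tetrahedron with vertices at heights $0,2,3,5$. The points $p_1$ and $p_4$ divide the edge $p_0p_5$ in the ratio $1:3:1$.
\end{example}

Using both directions of Theorem~\ref{thm:graded}, we can prove facts about the inequalities themselves. The next argument is modeled on Gurvits's proof of Liggett's convolution theorem \cite{gur09}.

\begin{cor}
If two positive sequences satisfy~\eqref{eqn:quadratic} with parameters $n,n'\geq2$, then their convolution satisfies it with parameter $n+n'$.
\end{cor}
\begin{proof}
Realize the sequences by graded polytopes $P\subset\RR^n$ and $Q\subset\RR^{n'}$. The product $P\times Q$ is graded by the sum of the heights, and $f_{P\times Q}=f_Pf_Q$ by~\eqref{eqn:fP}.
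\end{proof}

\subsection*{Alcoved polytopes}
In this subsection, $h(x)=x_1+\dots+x_n$ and $x_0=0$. The hyperplanes $x_i-x_j\in\ZZ$, for $0\leq i<j\leq n$, cut $\RR^n$ into simplices of volume $1/n!$ called \emph{alcoves}. An $n$-dimensional polytope bounded by such hyperplanes is \emph{alcoved} \cite{lp07}. The vertices of an alcove are obtained from a point $v\in\ZZ^n$ by adding the standard basis vectors one at a time, in some order. Call $h(v)$ the \emph{level} of the alcove.

\begin{cor}
\label{cor:alcoved}
The numbers of alcoves of an alcoved polytope $P\subset\RR^n$ at each level, from the lowest to the highest, are positive and satisfy~\eqref{eqn:quadratic}. In particular, they are log-concave.
\end{cor}
\begin{proof}
The vertices of $P$ are integral, and each edge of $P$ contains an edge of an alcove. So $P$ is graded after an integer translation. An alcove of level $k$ has vertices at heights $k,\dots,k+n$, and its section function is $\beta_k/n!$ by Theorem~\ref{thm:cs}. Thus $n!f_P(t)$ counts alcoves by level.
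\end{proof}

A \emph{descent} of $w\in S_n$ is an index $i$ with $w_i>w_{i+1}$. Let $\des(w)$ be the number of descents and $\maj(w)$ their sum.

\begin{cor}
\label{cor:maj}
For $0\leq j<n$, the coefficients of $\sum_{w\in S_n,\ \des(w)=j}t^{\maj(w)}$ are log-concave with no internal zeros.
\end{cor}
\begin{proof}
We use Stanley's triangulation \cite{sta77} of the alcoved polytope defined by $0\leq x_i-x_{i-1}\leq1$ for $1\leq i\leq n$ and $j\leq x_n\leq j+1$. An alcove is determined by the integer parts $v_i$ of an interior point, together with the permutation $w$ recording the relative order of its fractional parts. It lies in the polytope exactly when $v_1=0$, $v_n=j$, and $v_{i+1}-v_i$ equals $1$ at descents of $w$ and $0$ elsewhere. So the alcoves correspond to permutations with $j$ descents, and the level is $nj-\maj(w)$. Apply Corollary~\ref{cor:alcoved}.
\end{proof}

\section{Flat arrangements}
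\label{sec:flat}

We end with the inequality that separates flat arrangements from general graded polytopes. The proof reduces to subarrangements with $n+2$ vectors.

\begin{thmflat}
If $\mathcal A$ is a flat arrangement and $f_{\mathcal A}(t)=\sum_{k=0}^dc_kt^k$, then $\sum_k(2k-d)^2c_k\geq d\sum_kc_k$. Equality is attained whenever $d\leq n$.
\end{thmflat}
\begin{proof}
For a basis $B$ and $j\notin B$, put $\varepsilon_B(j)=\sign\langle\rho,\lambda^{B,j}\rangle$. Then $2\,\ext_\rho(B)-d=\sum_{j\notin B}\varepsilon_B(j)$. Squaring, and grouping the cross terms by $S=B\cup\{i,j\}$, gives
\[
\sum_k\left((2k-d)^2-d\right)c_k=2\sum_SE_S,\qquad E_S=\sum_{\substack{\{i,j\}\subset S\\B=S\setminus\{i,j\}\text{ a basis}}}\Vol(\Pi_B)\,\varepsilon_B(i)\,\varepsilon_B(j).
\]
Here $S$ runs over the spanning subsets of size $n+2$. We show that each $E_S$ is nonnegative.

The linear dependences supported in $S$ form a plane, on which $\langle\rho,\cdot\rangle$ is not identically zero. Choose a basis $u,v$ of this plane with $\langle\rho,u\rangle=0$ and $\langle\rho,v\rangle=1$. Applying $h$ to $\sum_iu_ia_i=0$ gives $\sum_iu_i=0$.

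Put $D_{ij}=u_iv_j-u_jv_i$. Up to sign and a common factor, the maximal minors of a matrix of full row rank are the complementary minors of its kernel. So there is $\kappa>0$ with $\Vol(\Pi_{S\setminus\{i,j\}})=\kappa|D_{ij}|$ for all pairs $\{i,j\}\subset S$. If $B=S\setminus\{i,j\}$ is a basis, then
\[
\lambda^{B,j}=\frac{u_iv-v_iu}{D_{ij}},\qquad\lambda^{B,i}=\frac{v_ju-u_jv}{D_{ij}}.
\]
Their inner products with $\rho$ are $u_i/D_{ij}$ and $-u_j/D_{ij}$. Hence $u_iu_j\neq0$ and $\varepsilon_B(i)\varepsilon_B(j)=-\sign(u_iu_j)$.

Discard the indices with $u_i=0$, and put $r_i=v_i/u_i$ for the rest. Then $|D_{ij}|=|u_iu_j|\,|r_i-r_j|$, and so
\[
E_S=-\kappa\sum_{i<j}u_iu_j|r_i-r_j|=-\kappa\int_\RR\Big(\sum_{r_i\leq x}u_i\Big)\Big(\sum_{r_j>x}u_j\Big)dx=\kappa\int_\RR\Big(\sum_{r_i\leq x}u_i\Big)^2dx\geq0.
\]

For equality, take a basis of $\RR^n$ consisting of vectors of height one, and list $d$ of its vectors twice. Then $f_{\mathcal A}(t)$ is a multiple of $(1+t)^d$, and $\sum_k(2k-d)^2\binom dk=d\,2^d$.
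\end{proof}

\end{document}
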